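# A short proof that the Bhargava greedoid is a Gaussian elimination greedoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg proved that the maximum-perimeter subsets of a finite ultra triple form a Gaussian elimination greedoid over every field whose size is at least the maximum clique size. We give a short proof that works directly in the given field. It sorts the points by weight and removes the smallest distance, at the cost of one block-diagonal Vandermonde factor. The same procedure determines exactly which fields admit a representation, for arbitrary weights. This answers a question of Grinberg.

## 1. Introduction

Fix a totally ordered abelian group $\mathbb V$. An *ultra triple* $T=(E,w,d)$ consists of a finite set $E$, weights $w(e)\in\mathbb V$, and distances $d(a,b)=d(b,a)\in\mathbb V$ for $a\ne b$, such that
$$d(a,b)\le\max\{d(a,c),d(b,c)\}\qquad\text{for all distinct }a,b,c\in E.$$
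The *perimeter* of $S\subseteq E$ is
$$\operatorname{per}(S)=\sum_{a\in S}w(a)+\sum_{\{a,b\}\subseteq S,\ a\ne b}d(a,b).$$
Call $S$ *optimal* if it has maximum perimeter among the subsets of its size. The optimal sets form the *Bhargava greedoid* of $T$. A *clique* is a set whose pairwise distances are all equal, and $\operatorname{mcs}(T)$ is the maximum size of a clique.

Let $M$ be a matrix over a field $K$, with rows $1,\dots,|E|$ and columns indexed by $E$. Write $M[R,S]$ for the submatrix with rows $R$ and columns $S$, and put
$$[M]_S=\det M[\{1,\dots,|S|\},S],\qquad [M]_\varnothing=1.$$
We say that $M$ *represents* $T$ if
$$[M]_S\neq0\iff S\text{ is optimal}.$$
The order of the columns affects only signs. Such a matrix exists exactly when the Bhargava greedoid is a *Gaussian elimination greedoid* over $K$. (The definition in [2] allows more than $|E|$ rows, but the extra rows play no role.)

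**Theorem 1** (Grinberg [2, Theorems 3.1 and 4.7]). *If $|K|\ge\operatorname{mcs}(T)$, then $T$ is representable over $K$.*

### Previous results

Grinberg and Petrov [4] introduced the Bhargava greedoid and proved that it is a strong greedoid. I know of two proofs of representability.

Grinberg's proof [2, §§6–10] has two stages. It first embeds $(E,d)$ into the group algebra $K[\mathbb V]$, so that distances become negated valuations of differences. It then takes a greedy ordering, evaluates its Newton polynomials, rescales the values, proves that they have nonnegative valuation, and takes constant terms. Grinberg also shows that the bound is necessary when $w$ is constant [2, Theorem 5.1]. For general $w$, he asks which fields work, and whether this is decided by a threshold on $|K|$ [2, Question 5.4].

Grinberg and Liber [3] treat the larger class of concave phylogenetic functions and obtain representations with all $[M]_S\ge0$. They use totally positive matrices, the group algebra $\mathbb Q[\mathbb V]$, and the valuation ring of its fraction field. Their argument gives representability over $\mathbb Q$ and in sufficiently large characteristic, but not the bound of Theorem 1.

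### What is new

Section 2 proves Theorem 1 in full, for all $\mathbb V$, all weights and all characteristics. It uses no auxiliary ring, valuation, embedding theorem or greedy algorithm. Its only external inputs are the Cauchy–Binet formula and the nonsingularity of Vandermonde matrices.

The proof writes the representing matrix as a product of block-diagonal matrices. The size $\tau(T)$ of the largest block is found by sorting and subtracting weights, and it is the exact threshold that Grinberg asked for.

**Theorem 2.** *$T$ is representable over $K$ if and only if $|K|\ge\tau(T)$. Moreover, $\tau(T)\le\operatorname{mcs}(T)$, with equality when $w$ is constant.*

Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

Some ingredients have precedents. Vandermonde determinants are central to [2]. Products of Vandermonde and block-diagonal matrices are analysed by Cauchy–Binet in [3], over $\mathbb Q[\mathbb V]$. Our reweighting is related to the recursive computation of $P$-orderings from residue classes; see Johnson [5]. The key feature of the present construction is that each Cauchy–Binet sum has at most one nonzero term, so no cancellation has to be controlled.

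We assume $|E|\ge2$ from now on. Otherwise the identity matrix represents $T$, and we set $\tau(T)=|E|$.

## 2. Proof of Theorem 1

Let $\alpha$ be the smallest distance of $T$. If $d(a,b)=\alpha$ and $x$ is a third point, then
$$d(a,x)\le\max\{\alpha,d(b,x)\}=d(b,x),$$
so $d(a,x)=d(b,x)$ by symmetry. Hence "$a=b$ or $d(a,b)=\alpha$" is an equivalence relation, and permuting points within its classes preserves all distances. Call these classes *clusters*. Split each cluster into its classes of equal weight, and call these *ties*.

Order $E$ so that the weights weakly decrease. For $S\subseteq E$, let $S^*$ consist of the first $|S\cap Q|$ points of each cluster $Q$.

Suppose that every tie has at most $|K|$ points. Define an $E\times E$ matrix $U$ with one Vandermonde block per tie, as follows. For a tie $C=\{c_0<c_1<\dots<c_{t-1}\}$, choose distinct scalars $x_c\in K$ for $c\in C$, and put
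$$U_{c_i,c}=x_c^{\,i}\qquad(0\le i<t,\ c\in C),$$
where $0^0=1$. All other entries are zero. By this block structure, $\det U[R,S]\ne0$ forces $|R\cap C|=|S\cap C|$ for every tie $C$.

**Lemma 3.** *We have $\operatorname{per}(S)\le\operatorname{per}(S^*)$. When $U$ is defined, equality holds if and only if $\det U[S^*,S]\ne0$.*

*Proof.* The sets $S$ and $S^*$ have the same sum of distances, and $S^*$ takes the heaviest points of each cluster. This gives the inequality, with equality exactly when $|S^*\cap C|=|S\cap C|$ for every tie $C$.

If this condition fails, the minor vanishes. If it holds, the minor is, up to sign, the product of the determinants $\det U[S^*\cap C,S\cap C]$. These are nonzero Vandermonde determinants, because $S^*\cap C$ is an initial segment of $C$. ∎

If $d$ is not constant, let $\beta$ be its second smallest value. Define $T'=(E,w',d')$ by
$$d'=\max\{d,\beta\},\qquad w'(e)=w(e)-h(e)(\beta-\alpha),$$
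where $h(e)$ is the number of points preceding $e$ in its cluster. Then $T'$ is an ultra triple with one distance value fewer, and $w'$ *strictly* decreases along each cluster of $T$.

**Lemma 4.** *The optimal sets of $T'$ are exactly the optimal sets $S$ of $T$ that satisfy $S=S^*$.*

*Proof.* Write $\operatorname{per}'$ for the perimeter in $T'$. In passing to $T'$, the first $m$ points of a cluster gain $\binom m2(\beta-\alpha)$ in mutual distances. They lose the same amount, $(0+1+\dots+(m-1))(\beta-\alpha)$, in weight. Distances between different clusters do not change. Thus
$$\operatorname{per}'(S^*)=\operatorname{per}(S^*).$$
The sets $S$ and $S^*$ have the same sum of $d'$-distances, and $w'$ strictly decreases along each cluster. Thus
$$\operatorname{per}'(S)<\operatorname{per}'(S^*)\quad\text{unless }S=S^*.$$
So, in each size, $\operatorname{per}'$ attains its maximum only on sets with $S=S^*$. On these sets it agrees with $\operatorname{per}$, which also attains its maximum there by Lemma 3. ∎

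**Proof of Theorem 1.** Let $\alpha_1<\dots<\alpha_r$ be the values of $d$. Put $T_1=T$ and $T_{j+1}=T_j'$ for $j<r$, sorting the points afresh at each stage. The distance function of $T_j$ is $\max\{d,\alpha_j\}$. Hence distinct points $a,b$ share a cluster of $T_j$ exactly when $d(a,b)\le\alpha_j$.

If $d(a,b)<\alpha_j$, then $a,b$ already share a cluster of $T_{j-1}$, so their weights in $T_j$ differ. Therefore *every tie of every $T_j$ is a clique of $T$*, and has at most $|K|$ points. So each $T_j$ has a matrix $U_j$ as above.

We represent $T_j$ by downward induction on $j$. The triple $T_r$ has a single cluster, so there $S^*$ consists of the first $|S|$ points of $E$. By Lemma 3, the matrix $U_r$, with its rows listed in that order, represents $T_r$.

Now suppose that $M$ represents $T_{j+1}$, and let $*$ refer to $T_j$. By Cauchy–Binet,
$$[MU_j]_S=\sum_{|R|=|S|}[M]_R\,\det U_j[R,S].$$
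In a nonzero term, $R=R^*$ by Lemma 4. Also $R^*=S^*$, because $R$ and $S$ have equally many points in each tie, and hence in each cluster. So only $R=S^*$ can contribute:
$$[MU_j]_S=[M]_{S^*}\,\det U_j[S^*,S].$$
By Lemmas 4 and 3, this is nonzero exactly when, in $T_j$, the set $S^*$ is optimal and $S$ has the same perimeter as $S^*$. That is equivalent to $S$ being optimal in $T_j$. Hence $MU_j$ represents $T_j$, and finally $U_rU_{r-1}\cdots U_1$ represents $T$. ∎

## 3. The exact field size

Define $\tau(T)$ to be the largest size of a tie in any of $T_1,\dots,T_r$. This does not depend on the chosen orders. Two admissible orders of a cluster differ by a permutation within ties, and such a permutation is an automorphism of the triple. So each $T_j$ is determined up to isomorphism.

**Proof of Theorem 2.** Section 2 shows that $\tau(T)\le\operatorname{mcs}(T)$, and its construction needs only $|K|\ge\tau(T)$.

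Conversely, let $M$ represent $T$ over $K$. Let $C$ be a tie of some $T_j$ with $|C|\ge2$, and let $B$ be the cluster of $T_j$ containing it. We show that $|C|\le|K|$. Write $T|B$ for the restriction of $T$ to $B$.

*Step 1: there is a set $N\subseteq B\setminus C$ such that $N\cup I$ is optimal in $T|B$ for every $I\subseteq C$.*

Let $N$ consist of the points of $B$ that are heavier in $T_j$ than the points of $C$. All distances in $T_j|B$ are equal, so every $N\cup I$ is optimal in $T_j|B$.

For $i<j$, the set $B$ is a union of clusters of $T_i$, so the operation $*$ of $T_i$ maps subsets of $B$ to subsets of $B$. The proof of Lemma 4, applied to these subsets, shows that every optimal set of $T_{i+1}|B$ is optimal in $T_i|B$. That proof does not involve the field. Descending to $i=1$ gives the claim.

*Step 2: $T|B$ is representable over $K$.*

Since $E$ is optimal, $M$ is invertible. Keep only its columns in $B$, and then delete every row that lies in the span of the earlier rows. This leaves an invertible $|B|\times|B|$ matrix $A$. We show that $A$ represents $T|B$.

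Fix $m\le|B|$. Choose $k$ so that the first $k$ rows of $M$, restricted to $B$, span the same space as the first $m$ rows of $A$. Truncate all columns of $M$ to their first $k$ entries. The truncated columns span $K^k$, the bases among them are the optimal $k$-sets, and those indexed by $B$ have rank $m$. For an $m$-set $X\subseteq B$, we have $[A]_X\neq0$ exactly when the truncated columns in $X$ are independent. Since independent sets extend to bases,
$$[A]_X\ne0\iff X=S\cap B\ \text{ for some optimal $k$-set $S$ of }T.\tag{1}$$

If $y\notin B$ and $a,b\in B$ are distinct, then $d(y,a)$ and $d(y,b)$ both exceed $\alpha_j\ge d(a,b)$. The ultrametric inequality gives $d(y,a)=d(y,b)$. Hence, for fixed $Y\subseteq E\setminus B$, the difference $\operatorname{per}(Y\cup X)-\operatorname{per}(X)$ is the same for all $m$-sets $X\subseteq B$.

It follows that every $X$ satisfying the right side of (1) is optimal in $T|B$. At least one such $X=S\cap B$ exists, because $A$ is invertible. Replacing it inside $S$ by any other optimal $m$-set of $T|B$ keeps $S$ optimal. Thus the right side of (1) holds exactly for the optimal $m$-sets of $T|B$.

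*Step 3: counting scalars.* This is a version of the argument in [2, Lemma 11.10]; see also [1, §3.1].

Let $s=|N|$. By Steps 1 and 2, $[A]_N\ne0$. So we can add combinations of the first $s$ rows of $A$ to rows $s+1$ and $s+2$ to make them vanish on $N$. This changes none of the minors $[A]_X$. Call the two new rows $u$ and $v$. For distinct $a,b\in C$,
$$0\ne[A]_{N\cup\{a\}}=\pm[A]_N\,u_a,\qquad 0\ne[A]_{N\cup\{a,b\}}=\pm[A]_N\,(u_av_b-u_bv_a).$$
The ratios $v_a/u_a$ for $a\in C$ are therefore distinct elements of $K$. This proves $|K|\ge\tau(T)$.

*Constant weights.* Suppose that $w$ has the constant value $w_0$. Reweighting never raises a weight, and it fixes the weight of the first point of each cluster. By induction, for $j>1$, each cluster of $T_{j-1}$ contains a point whose weight in $T_j$ is still $w_0$.

A clique of $T$ with common distance $\alpha_1$ lies in a tie of $T_1$. A clique with common distance $\alpha_j$, where $j>1$, has its points in distinct clusters of $T_{j-1}$, all inside one cluster of $T_j$. Choosing a point of weight $w_0$ from each of these smaller clusters gives equally many points in one tie of $T_j$. Hence $\tau(T)\ge\operatorname{mcs}(T)$. ∎

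## 4. An example

Take the triple of [2, Example 2.9]. Here $E=\{0,1,2,3,4\}$, with $d(3,4)=1$, $d(2,3)=d(2,4)=2$, and all other distances equal to $3$. The procedure runs as follows.

| Stage | Weights of $0,1,2,3,4$ | Nontrivial cluster, sorted | Nontrivial tie |
|---|---|---|---|
| $T_1$ | $1,1,2,3,4$ | $4,3$ | none |
| $T_2$ | $1,1,2,2,4$ | $4,3,2$ | $\{3,2\}$ |
| $T_3$ | $1,1,0,1,4$ | $4,0,1,3,2$ | $\{0,1,3\}$ |

Thus $\tau(T)=3$, and $T$ is representable over every field except $\mathbb F_2$, as stated in [2, Example 5.2]. Over $\mathbb F_3$, choose the scalars $0,1$ for the first tie and $0,1,-1$ for the second. With columns in the order $0,1,2,3,4$, the representing matrix is
$$U_3U_2U_1=\begin{pmatrix}0&0&0&0&1\\1&1&1&1&0\\0&1&-1&-1&0\\0&1&1&1&0\\0&0&1&0&0\end{pmatrix}.$$

In general, $\tau(T)$ can be much smaller than $\operatorname{mcs}(T)$. If $d$ is constant and the weights are distinct, then $\tau(T)=1$, while $\operatorname{mcs}(T)=|E|$.
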